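\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cc}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\bsl}{\backslash}

\title{Orbit equivalence rigidity and Hilbert space convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the rigidity theorems of Monod and Shalom for products of torsion-free groups in their class~$\cc$: (a)~strong rigidity of irreducible actions; (b)~superrigidity with respect to mildly mixing actions of arbitrary groups; (c)~prime factorization for measure equivalence. The theorems are obtained in their original generality. From bounded cohomology we use only the definition of $\hb^2$. Poisson boundaries, double ergodicity, amenable resolutions and cohomological induction are replaced by the existence of circumcentres in Hilbert space.
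\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the orbit equivalence rigidity theorems for products due to N.~Monod and Y.~Shalom~\cite{MS2}. The factors of these products are taken from the following class. All groups are countable, all measure spaces are standard, and null sets are neglected.

\begin{notation}
A group $G$ belongs to~$\cc$ if $\hb^2(G,\pi)\neq0$ for some unitary representation $\pi$ on a separable Hilbert space which is \emph{mixing}, i.e.\ whose matrix coefficients vanish at infinity.
\end{notation}

The class contains the groups with $\hb^2(G,\ell^2(G))\neq0$, and thus all nonelementary hyperbolic groups and all nonelementary free products~\cite{MS1},~\cite{MMS}.

By a \emph{probability $\Gamma$-space} we mean a probability space with an essentially free measure-preserving $\Gamma$-action.

\begin{defi}
Let $(X,\mu)$ be a probability $\Gamma$-space and $(Y,\nu)$ a probability $\Lambda$-space. An \emph{orbit equivalence} (OE) is an isomorphism $F:X\to Y$ of measure spaces with $F(\Gamma x)=\Lambda F(x)$. It is \emph{induced} by an isomorphism $\widetilde F:X\to Y$ if $\widetilde F(x)\in\Lambda F(x)$. For ergodic actions, a \emph{weak orbit equivalence} (WOE) is a measure-scaling isomorphism between the orbit relations restricted to nonnull sets $X_0\subseteq X$ and $Y_0\subseteq Y$. Its \emph{compression constant} is $\nu(Y_0)/\mu(X_0)$.
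\end{defi}

\begin{defi}
For a product $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$, put $\Gamma_i'=\prod_{l\neq i}\Gamma_l$. A $\Gamma$-action is \emph{irreducible} if every $\Gamma'_i$ is ergodic. Whenever we use this term it is understood that $n\geq2$, since for $n=1$ only a point would qualify.
\end{defi}

The first main result is Theorem~1.6 of~\cite{MS2}.

\begin{thm}[OE Strong Rigidity]\label{thm_strong}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ be a product of torsion-free groups in~$\cc$. Let $X,Y$ be probability $\Gamma$-spaces, with $X$ irreducible. Then every orbit equivalence $X\to Y$ is induced by an isomorphism $\widetilde F$ such that $\widetilde F(\gamma x)=f(\gamma)\widetilde F(x)$ for some $f\in\mathrm{Aut}(\Gamma)$.
\end{thm}

The second acting group can be arbitrary if its action satisfies the following condition.

\begin{defi}
A measure-preserving $\Lambda$-action on a probability space $(Y,\nu)$ is \emph{mildly mixing} if $\liminf_{\lambda\to\infty}\nu(\lambda A\triangle A)>0$ whenever $0<\nu(A)<1$.
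\end{defi}

The next statement comprises Theorems~1.9, 1.10 and~2.20* of~\cite{MS2}.

\begin{thm}[OE Superrigidity]\label{thm_super}
Let $\Gamma$ and $X$ be as in Theorem~\ref{thm_strong}. Suppose that $X$ is {\rm WOE}, with compression constant $C$, to a mildly mixing probability $\Lambda$-space $Y$ of some group $\Lambda$. Then there is an exact sequence
\[
1\longrightarrow N\longrightarrow\Lambda\longrightarrow\Gamma_0\longrightarrow1
\]
with $N$ finite and $\Gamma_0<\Gamma$, such that:
\begin{itemize}
\item[(i)] $[\Gamma:\Gamma_0]=C\,|N|$, and $\Gamma_0$ projects onto each $\Gamma_i$;
\item[(ii)] $X$ is isomorphic to the $\Gamma$-space induced from the $\Gamma_0$-space $N\bsl Y$.
\end{itemize}
Suppose moreover that the equivalence is an {\rm OE}, and that either $\Lambda$ is torsion-free or all finite index subgroups of $\Gamma$ are ergodic on $X$. Then $\Lambda\cong\Gamma$, and the {\rm OE} is induced by an isomorphism of the actions.
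\end{thm}

Both theorems will be proved in Gromov's framework of measure equivalence.

\begin{defi}
A \emph{coupling} of $\Gamma$ with $\Lambda$ is a nonzero $\sigma$-finite measure space $(\Sigma,m)$ with a measure-preserving $\Gamma\times\Lambda$-action for which each of the two groups has a fundamental domain of finite measure. It is \emph{ergodic} if $\Gamma\times\Lambda$ acts ergodically. Two groups are \emph{measure equivalent} (ME) if they have a coupling.
\end{defi}

The method also yields Theorem~1.16 of~\cite{MS2}, for the whole class~$\cc$.

\begin{thm}[ME Rigidity -- Factors]\label{thm_factors}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ and $\Lambda=\Lambda_1\times\cdots\times\Lambda_k$ be {\rm ME} products of nontrivial torsion-free groups, with all $\Gamma_i$ in~$\cc$. Then $k\leq n$. If $k=n$, the factors can be numbered so that $\Gamma_i$ is {\rm ME} to $\Lambda_i$ for every~$i$.
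\end{thm}

The proofs in~\cite{MS2} induce a bounded class from $\Gamma$ to $\Lambda$, show that it remains nonzero after passing from $L^\infty$ to $L^2$ coefficients, and apply the Burger--Monod product formula. The last two steps rest on resolutions by amenable spaces and on the double ergodicity with coefficients of Poisson boundaries~\cite{BM},~\cite{M},~\cite{K}.

We replace all three steps by one fixed point argument, Proposition~\ref{prop_main}. A bounded $2$-cocycle of $\Gamma$ with values in $\HH$ always has bounded primitives with values in $L^\infty(\Sigma,\HH)$. The group $\Lambda$ acts on the set of these primitives, and a fixed point can be integrated to a primitive with values in~$\HH$. If no subproduct $\Lambda'_j$ has invariant vectors, we construct such a fixed point one factor at a time, by taking circumcentres. The circumcentres refer to the $L^2$ metric, but they are taken inside $L^\infty$ balls. Hence the two kinds of coefficients never have to be compared.

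The ergodic theory is shortened as well. The isomorphism of groups is read off from a single equivariant map $\Sigma\to\Gamma$, and superrigidity follows by separating the variables in such a map on $\Sigma\times\Sigma$. Neither infinite conjugacy classes nor a second application of strong rigidity is needed. We quote only two general facts about couplings, both stated in Section~\ref{sec_ME}; the OE statements use neither. The companion results of~\cite{MS2} on amenable radicals are not treated here.

\medskip
\noindent\emph{Related results.}
The theorems are those of Monod and Shalom, and so is the plan of using bounded classes to find invariant vectors for subproducts. Proposition~\ref{prop_main} is a variant of what they obtain from their Theorems~3.7 and~4.4, and Proposition~\ref{prop_reduction} corresponds to their Proposition~5.1. Applying convexity to a commuting subgroup is an idea of Y.~Shalom for reduced $\mathrm H^1$~\cite{Sh}, extended to reduced cohomology in all degrees by Bader--Rosendal--Sauer~\cite{BRS}. The passage to a self-coupling in Section~\ref{sec_super} is due to A.~Furman~\cite{F1}, and its combination with mild mixing to~\cite{MS2}. Our final step there is in the spirit of S.~Popa's use of weak mixing to untwist cocycles~\cite{P}; see also~\cite{F3}.

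Analogous theorems have since been proved under other hypotheses on the factors. These include the work of Bader--Furman for a dynamically defined class (see~\cite{F4}), of H.~Sako~\cite{Sa} and Brothier--Deprez--Vaes~\cite{BDV} for bi-exact groups, and of D.~Drimbe~\cite{D} for groups with suitable malleable deformations. Note that $\cc$ contains groups such as $(F_2\times F_2)*\mathbf Z$ which are not bi-exact. We know of no earlier proof for the class~$\cc$ that avoids boundary theory.

\section{Reformulation of the main results}

\subsection{Orbit equivalence and couplings}\label{sec_ME}
Let $(\Sigma,m)$ be a coupling of $\Gamma$ with $\Lambda$. We measure the quotients $\Gamma\bsl\Sigma$ and $\Lambda\bsl\Sigma$ by identifying them with fundamental domains. They carry measure-preserving actions of $\Lambda$ and $\Gamma$ respectively, which need not be free. Put
\[
[\Gamma:\Lambda]_\Sigma=m(\Lambda\bsl\Sigma)/m(\Gamma\bsl\Sigma).
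\]
Every subgroup $L$ of $\Gamma$ or of $\Lambda$ has a fundamental domain $D$; equivalently, there is a measurable $L$-equivariant map $\Sigma\to L$. An $L$-invariant set $U$ has measure $|L|\cdot m(U\cap D)$. Therefore:
\begin{equation}\label{eq_finite}
\text{if $L$ preserves a set of finite positive measure, then $L$ is finite.}
\end{equation}

An orbit equivalence $F:X\to Y$ determines the coupling
\[
\Sigma_F=\{(x,y)\in X\times Y: y\in\Lambda F(x)\}.
\]
Here $\Gamma$ acts on $x$, $\Lambda$ acts on $y$, and $m$ is the integral over $X$ of the counting measures on the fibres. The graph of $F$ is a fundamental domain for both groups. So $\Lambda\bsl\Sigma_F=X$, $\Gamma\bsl\Sigma_F=Y$ and $[\Gamma:\Lambda]_{\Sigma_F}=1$. Any other common fundamental domain is the graph of an isomorphism inducing~$F$.

The two facts that we quote are the following.
\begin{itemize}
\item[(A)] A WOE with compression constant $C$ between an ergodic probability $\Gamma$-space $X$ and an ergodic probability $\Lambda$-space $Y$ yields a coupling with $[\Gamma:\Lambda]_\Sigma=C$ and, after normalising the measures, $\Lambda\bsl\Sigma\cong X$ and $\Gamma\bsl\Sigma\cong Y$ equivariantly~\cite[3.2, 3.3]{F2}.
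\item[(B)] ME groups have an ergodic coupling~\cite[2.2]{F1}.
\end{itemize}

\subsection{Untwisting a coupling}
Our aim will always be to produce the following object.

\begin{defi}
An \emph{untwisting} of $\Sigma$ is a pair $(\Phi,\rho)$, where $\Phi:\Sigma\to\Gamma$ is measurable, $\rho:\Lambda\to\Gamma$ is a map, and
\[
\Phi(\gamma\lambda s)=\gamma\,\Phi(s)\,\rho(\lambda)^{-1}\qquad(\gamma\in\Gamma,\ \lambda\in\Lambda,\ s\in\Sigma).
\]
This identity forces $\rho$ to be a homomorphism.
\end{defi}

The next lemma is standard; compare~\cite{F2},~\cite{F4}.

\begin{lemma}\label{lemma_untwist}
Let $(\Phi,\rho)$ be an untwisting, $N=\ker\rho$ and $\Gamma_0=\rho(\Lambda)$.
\begin{itemize}
\item[(i)] $N$ is finite and $[\Gamma:\Gamma_0]=|N|\cdot[\Gamma:\Lambda]_\Sigma<\infty$.
\item[(ii)] The $\Gamma$-space $\Lambda\bsl\Sigma$ is induced from the $\Gamma_0$-space $N\bsl(\Gamma\bsl\Sigma)$.
\item[(iii)] If a subgroup $\Delta<\Gamma$ is ergodic on $\Lambda\bsl\Sigma$, then $\Delta\Gamma_0=\Gamma$.
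\item[(iv)] If $\rho$ is an isomorphism, then $D=\Phi^{-1}(e)$ is a fundamental domain for both groups, and $\rho(\lambda)\lambda D=D$ for all $\lambda\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $D=\Phi^{-1}(e)$ is a fundamental domain for $\Gamma$. It is preserved by the maps $y\mapsto\lambda\cdot y=\rho(\lambda)\lambda y$, which represent the $\Lambda$-action on $\Gamma\bsl\Sigma\cong D$. In particular $N$ preserves $D$, so it is finite by~\eqref{eq_finite}, and it acts freely on~$D$. Identify $\Gamma\times D$ with $\Sigma$ by $(\gamma,y)\mapsto\gamma y$. Then $\lambda(\gamma,y)=(\gamma\rho(\lambda)^{-1},\lambda\cdot y)$, whence
\[
\Lambda\bsl\Sigma=\Gamma_0\bsl\big(\Gamma\times(N\bsl D)\big).
\]
The right hand side is by definition the induced space, and its measure is $[\Gamma:\Gamma_0]\,m(D)/|N|$. This gives (i) and~(ii). The space maps equivariantly onto $\Gamma/\Gamma_0$, so an ergodic subgroup is transitive on $\Gamma/\Gamma_0$, which is~(iii). In~(iv), $\Lambda$ permutes the fibres of $\Phi$ simply transitively.
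\end{proof}

In situation~(iv), $\Sigma$ is what~\cite{MS2} calls a \emph{standard coupling}. We can now state the general forms of the main results, which are Theorems~2.17 and~2.20 of that paper. In both, $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ is a product of torsion-free groups in~$\cc$, and $\Sigma$ is a coupling of $\Gamma$ with~$\Lambda$.

\begin{thm}\label{thm_strong_ME}
Let $\Lambda=\Lambda_1\times\cdots\times\Lambda_n$ be a product of nontrivial torsion-free groups acting irreducibly on $\Gamma\bsl\Sigma$. Suppose that
\begin{itemize}
\item[(i)] $[\Gamma:\Lambda]_\Sigma\leq1$, or
\item[(ii)] $\Gamma$ acts irreducibly on $\Lambda\bsl\Sigma$.
\end{itemize}
Then, after renumbering the factors, $\Sigma$ has an untwisting in which $\rho$ is a product of isomorphisms $\Lambda_i\to\Gamma_i$. In particular $[\Gamma:\Lambda]_\Sigma=1$ and $\Sigma$ is a standard coupling.
\end{thm}

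\begin{thm}\label{thm_super_ME}
Let $\Lambda$ be any group. If $\Gamma$ acts irreducibly on $\Lambda\bsl\Sigma$ and $\Lambda$ is mildly mixing on $\Gamma\bsl\Sigma$, then $\Sigma$ has an untwisting. Consequently, $\rho$ has finite kernel $N$, and its image has index $|N|\cdot[\Gamma:\Lambda]_\Sigma$ and projects onto each~$\Gamma_i$.
\end{thm}

The last sentence follows from Lemma~\ref{lemma_untwist}, using $\Delta=\Gamma'_i$ in~(iii).

\begin{proof}[Deduction of Theorems~\ref{thm_strong} and~\ref{thm_super}]
Suppose that $\Sigma_F$ has an untwisting with $\rho$ an isomorphism. By Lemma~\ref{lemma_untwist}(iv), $\Phi^{-1}(e)$ is the graph of an isomorphism $\widetilde F$ which induces $F$ and satisfies $\widetilde F(\rho(\lambda)x)=\lambda\widetilde F(x)$. So Theorem~\ref{thm_strong} follows from Theorem~\ref{thm_strong_ME}(i), applied to the inverse of the given OE in order that the irreducible action be that of~$\Lambda$.

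For Theorem~\ref{thm_super}, use the coupling $\Sigma_F$ in the OE case and the coupling from~(A) in general. Theorem~\ref{thm_super_ME} and Lemma~\ref{lemma_untwist}(ii) give (i) and~(ii). For an OE we have $[\Gamma:\Gamma_0]=|N|$. If $\Lambda$ is torsion-free, then $N$ is trivial. If $\Gamma_0$ is ergodic on $X$, then $\Gamma_0=\Gamma$ by Lemma~\ref{lemma_untwist}(iii). In both cases $\rho$ is an isomorphism, and the previous paragraph applies.
\end{proof}

\section{Background in bounded cohomology and convexity}\label{sec_background}

Let a group $G$ act by linear isometries on a Banach space $V$. For $w\in V$, $b:G\to V$ and $c:G^2\to V$, set
\begin{align*}
\partial w(g)&=gw-w,\\
\partial b(g,h)&=g\,b(h)-b(gh)+b(g),\\
\partial c(g,h,l)&=g\,c(h,l)-c(gh,l)+c(g,hl)-c(g,h).
\end{align*}
Then $\partial\partial=0$. The condition $\hb^2(G,V)\neq0$ says that some bounded $c$ with $\partial c=0$ has no bounded \emph{primitive}, i.e.\ is not of the form $\partial b$ with $b$ bounded.

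This fails for the trivial group, so torsion-free groups in $\cc$ are infinite. If it holds for a direct factor $G$ of $\Gamma$, then it holds for $\Gamma$ acting through the projection: a bounded primitive of the pull-back of $c$ would restrict to one of~$c$.

Our main tool is the classical \emph{circumcentre principle}: if a group of affine isometries of a Hilbert space preserves a nonempty bounded closed convex set $Q$, then it fixes a point of $Q$. Indeed, by the parallelogram law, $x\mapsto\sup_{y\in Q}\|x-y\|^2$ attains its infimum over $Q$ at exactly one point.

Mixing enters through the following familiar observation.

\begin{lemma}\label{lemma_max}
Let $G$ be torsion-free, and let $W$ be either $c_0(G)$, with the action by left translations, or the separable Hilbert space of a mixing unitary representation $\pi$ of~$G$. Then there is a $G$-equivariant Borel map $W\setminus\{0\}\to G$.
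\end{lemma}

\begin{proof}
To a nonzero $f\in c_0(G)$ associate the finite nonempty set on which $|f|$ is maximal. Since $G$ is torsion-free, it acts freely on the countable collection of such sets, and this collection therefore maps equivariantly to~$G$.

In the second case, fix an orthonormal basis $(e_l)$. Send $v\neq0$ to the function $g\mapsto\langle v,\pi(g)e_l\rangle$, where $l$ is the first index for which this function is not identically zero. The index is constant on orbits, so this is an equivariant Borel map to $c_0(G)\setminus\{0\}$.
\end{proof}

\section{Invariant primitives on couplings}

Let $\Sigma$ be a coupling of arbitrary groups $\Gamma,\Lambda$, and let $\pi$ be a unitary representation of $\Gamma$ on a separable Hilbert space $\HH$. Consider $V=L^\infty(\Sigma,\HH)$, the dual of $L^1(\Sigma,\HH)$, with the commuting actions
\[
(\gamma v)(s)=\pi(\gamma)v(\gamma^{-1}s),\qquad(\lambda v)(s)=v(\lambda^{-1}s).
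\]
Both are by weak-$*$ continuous isometries. We regard $\HH$ as the constant functions in $V$. The symbol $\|\cdot\|$ denotes the supremum norm, on $V$ and on $V$-valued maps.

Put $E=V^\Gamma$. Since $\Gamma\bsl\Sigma$ has finite measure, $E$ is contained in the Hilbert space $\overline E$ of $\Gamma$-equivariant maps $\Sigma\to\HH$ that are square-integrable over $\Gamma\bsl\Sigma$. The inclusion is continuous from the weak-$*$ to the weak topology, and $\Lambda$ acts unitarily on $\overline E$.

\begin{lemma}\label{lemma_H1}
Let $L$ be a subgroup of $\Gamma$ or of $\Lambda$, and let $z:L\to V$ be a bounded map with $z(gh)=z(g)+g\,z(h)$. Then there is $w\in V$ with $z(g)=gw-w$ and $\|w\|\leq\|z\|$.
\end{lemma}

\begin{proof}
Choose an $L$-equivariant map $\kappa:\Sigma\to L$ and set $w(s)=-z(\kappa(s))(s)$. Then
\[
(gw)(s)=-\big(g\,z(g^{-1}\kappa(s))\big)(s)=z(g)(s)-z(\kappa(s))(s)=z(g)(s)+w(s).\qedhere
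\]
\end{proof}

\begin{prop}\label{prop_main}
Let $\Lambda=\Lambda_1\times\cdots\times\Lambda_k$. If $\hb^2(\Gamma,\pi)\neq0$, then $E^{\Lambda'_j}\neq0$ for some~$j$.
\end{prop}

\begin{proof}
Assume that $E^{\Lambda'_j}=0$ for all $j$, and let $c:\Gamma^2\to\HH$ be bounded with $\partial c=0$. We must find a bounded primitive of $c$ with values in $\HH$. Throughout the proof, $\partial$ refers to the group $\Gamma$, and so commutes with $\Lambda$. Let
\[
P=\{\theta:\Gamma\to V\ \text{bounded}\ :\ \partial\theta=c\}.
\]
This set is nonempty. Indeed, choose a $\Gamma$-equivariant map $\chi:\Sigma\to\Gamma$ and put $\theta(g)(s)=c(g,g^{-1}\chi(s))$. The identity $\partial\theta(g,h)(s)=c(g,h)$ is then the equation $\partial c(g,h,l)=0$ for $l=(gh)^{-1}\chi(s)$.

The group $\Lambda$ acts on $P$, because it fixes constant functions. If $\theta\in P$ is fixed by $\Lambda$, each $\theta(g)$ is a function on $\Lambda\bsl\Sigma$. Its mean value $b(g)\in\HH$ for the finite $\Gamma$-invariant measure satisfies $\partial b=c$, and $b$ is bounded. It thus suffices to find a $\Lambda$-fixed point in~$P$.

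We proceed by induction. Given $1\leq j\leq k$, write
\[
B=\Lambda_1\times\cdots\times\Lambda_{j-1},\qquad L=B\times\Lambda_j,\qquad A=\Lambda_{j+1}\times\cdots\times\Lambda_k.
\]
Suppose that $B$ fixes $\theta\in P$, and put $R=\|\theta\|$. We shall produce a point of $P$ fixed by~$L$.

\smallskip
\emph{Step 1: a circumcentre for $B$.}
For $\lambda\in L$, consider
\[
Q_\lambda=\{v\in V:\ \partial v=\lambda\theta-\theta,\ \ \|v\|\leq2R\}.
\]
It contains some $v_0$, by Lemma~\ref{lemma_H1} applied to $\Gamma$ and $z=\lambda\theta-\theta$. It is $B$-invariant, because $B$ is normal in $L$ and hence fixes both $\theta$ and $\lambda\theta$. Any two of its elements differ by an element of $E$. So $Q_\lambda$ is a bounded convex subset of the affine Hilbert space $v_0+\overline E$, on which $B$ acts by affine isometries. It is closed, since the bound $\|v\|\leq 2R$ passes to $L^2$ limits. The circumcentre principle shows that $Q_\lambda$ meets~$V^B$.

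\smallskip
\emph{Step 2: a circumcentre for $A$.}
Let $K$ be the set of pairs $(\eta,u)$, with $\eta\in P$ and $u=(u_\lambda)_{\lambda\in L}$ a family in $V^B$, such that
\begin{equation}\label{eq_K}
\|\eta\|\leq R,\qquad\|u_\lambda\|\leq2R,\qquad\lambda\eta-\eta=\partial u_\lambda\qquad(\lambda\in L).
\end{equation}
It is nonempty by Step~1. It is convex, and compact for pointwise weak-$*$ convergence by the Banach--Alaoglu theorem. Since $A$ commutes with $L$, it acts on $K$ by $a(\eta,u)=(a\eta,(au_\lambda)_\lambda)$. Define the \emph{defect} of $(\eta,u)$ by
\[
\omega(\lambda,\mu)=\lambda u_\mu-u_{\lambda\mu}+u_\lambda\in V^B\qquad(\lambda,\mu\in L).
\]
By~\eqref{eq_K}, the coboundary of this vector is
\[
\lambda(\mu\eta-\eta)-(\lambda\mu\eta-\eta)+(\lambda\eta-\eta)=0.
\]
Hence $\omega$ takes its values in $E^B$, and $\|\omega\|\leq6R$.

Fix a probability measure $p$ of full support on $L\times L$, and let $A$ act on the Hilbert space $\ell^2(L\times L,p;\overline E)$ through its action on $\overline E$. The map $(\eta,u)\mapsto\omega$ from $K$ to this space is affine and $A$-equivariant. Being uniformly bounded, it is continuous for the weak topology. Its image is therefore weakly compact, convex and $A$-invariant, so it contains an $A$-fixed point. The values of such a fixed defect lie in $E^{A\times B}=E^{\Lambda'_j}=0$.

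\smallskip
\emph{Step 3: correcting the primitive.}
We have found $(\eta,u)\in K$ with $u_{\lambda\mu}=u_\lambda+\lambda u_\mu$. Lemma~\ref{lemma_H1}, now applied to $L$, gives $w\in V$ with $u_\lambda=\lambda w-w$. Then $\lambda\eta-\eta=\lambda\,\partial w-\partial w$ for all $\lambda\in L$. Thus $\eta-\partial w\in P$ is fixed by~$L$.
\end{proof}

\section{Strong rigidity}

In this section $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ is a product of torsion-free groups in~$\cc$, and $\Sigma$ is a coupling of $\Gamma$ with a product $\Lambda=\Lambda_1\times\cdots\times\Lambda_k$.

\subsection{Strong rigidity for products}

\begin{prop}\label{prop_reduction}
If $\Sigma$ is ergodic, there are a map $t:\{1,\dots,n\}\to\{1,\dots,k\}$ and a measurable $\Gamma$-equivariant map $\Phi=(\Phi_1,\dots,\Phi_n):\Sigma\to\Gamma$ such that each $\Phi_i$ is $\Lambda'_{t(i)}$-invariant. If all $\Lambda_j$ are infinite, then $t$ is onto.
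\end{prop}

\begin{proof}
Fix $i$, and let $(\pi,\HH)$ be a mixing representation of $\Gamma_i$ with $\hb^2(\Gamma_i,\pi)\neq0$. Regard it as a representation of $\Gamma$. Then $\hb^2(\Gamma,\pi)\neq0$ by Section~\ref{sec_background}, so Proposition~\ref{prop_main} provides an index $j=t(i)$ and a nonzero $\xi\in E^{\Lambda'_j}$.

All the translates $\lambda\xi$ lie in $E^{\Lambda'_j}$, and by ergodicity their common zero set is null. Enumerate $\Lambda$, and let $\xi'(s)$ be the first nonzero vector among the $(\lambda\xi)(s)$. The zero set of each translate is $\Gamma\times\Lambda'_j$-invariant, so $\xi':\Sigma\to\HH\setminus\{0\}$ is $\Gamma$-equivariant and $\Lambda'_j$-invariant. Composing it with the map of Lemma~\ref{lemma_max} gives $\Phi_i:\Sigma\to\Gamma_i$.

If $j$ is not a value of $t$, then $\Lambda_j$ preserves the $\Gamma$-fundamental domain $\Phi^{-1}(e)$, and is finite by~\eqref{eq_finite}.
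\end{proof}

\begin{cor}\label{cor_untwist}
If $\Lambda$ acts irreducibly on $\Gamma\bsl\Sigma$, then $\Phi$ is part of an untwisting $(\Phi,\rho)$, and the $i$th component $\rho_i$ of $\rho$ is trivial on $\Lambda'_{t(i)}$.
\end{cor}

\begin{proof}
The coupling is ergodic, so the proposition applies. For $\lambda\in\Lambda$, the function $s\mapsto\Phi_i(\lambda s)^{-1}\Phi_i(s)$ is invariant under $\Gamma$ and under the normal subgroup $\Lambda'_{t(i)}$. By irreducibility it is a constant, which we call $\rho_i(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_strong_ME}]
Take the untwisting of Corollary~\ref{cor_untwist}. Here $k=n$ and $t$ is onto, so we may assume $t(i)=i$. Then $\rho$ is a product of homomorphisms $\Lambda_i\to\Gamma_i$. By Lemma~\ref{lemma_untwist}(i) its kernel is finite, hence trivial, and $[\Gamma:\rho(\Lambda)]=[\Gamma:\Lambda]_\Sigma$. In case~(i), this shows that $\rho$ is onto. In case~(ii), each $\rho_i$ is onto by Lemma~\ref{lemma_untwist}(iii) with $\Delta=\Gamma'_i$.
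\end{proof}

\subsection{Prime factorization}
This subsection is not needed for superrigidity.

\begin{proof}[Proof of Theorem~\ref{thm_factors}]
By~(B), choose an ergodic coupling, normalised so that $Z=\Gamma\bsl\Sigma$ has measure one. Proposition~\ref{prop_reduction} gives $k\leq n$. Assume $k=n$ and renumber so that $t(i)=i$.

Let $Z_i$ be the factor of $Z$ defined by the $\Lambda'_i$-invariant sets, and $p_i:\Sigma\to Z_i$ the natural map. These factors are independent. Indeed, let $f_i$ be bounded $\Lambda'_i$-invariant functions on $Z$. The product $f_2\cdots f_n$ is $\Lambda_1$-invariant. So $\int f_1\cdots f_n$ is unchanged if we replace $f_1$ by its projection to the $\Lambda_1$-invariant functions. This projection is $\Lambda$-invariant, hence equal to the constant $\int f_1$. Repeating the argument gives $\int f_1\cdots f_n=\prod_i\int f_i$.

Give $\Sigma_i=\Gamma_i\times Z_i$ the product measure $m_i$, and set $q_i=(\Phi_i,p_i):\Sigma\to\Sigma_i$. For each $\lambda$, the function $\Phi_i(s)^{-1}\Phi_i(\lambda s)$ depends only on $p_i(s)$, as it is $\Gamma\times\Lambda'_i$-invariant. Thus the action on $\Sigma$ descends through $q_i$ to a measure-preserving action of $\Gamma_i\times\Lambda_i$ on $\Sigma_i$. The group $\Gamma_i$ has the fundamental domain $\{e\}\times Z_i$, of measure one. By independence, the equivariant map
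\[
q=(q_1,\dots,q_n):\ \Sigma\cong\Gamma\times Z\longrightarrow\Sigma_1\times\cdots\times\Sigma_n
\]
is measure-preserving.

It remains to find a finite measure fundamental domain for $\Lambda_i$ in $\Sigma_i$. The set $S_i=\{s:\Phi_l(s)=e\text{ for all }l\neq i\}$ is $\Lambda_i$-invariant, and $q_i:S_i\to\Sigma_i$ is measure-preserving. Let $D$ be a fundamental domain for $\Lambda_i$ in $S_i$, and let $h$ be the density of $(q_i)_*(m|_D)$ with respect to $m_i$. Then
\[
\sum_{\lambda\in\Lambda_i}h(\lambda^{-1}x)=1\qquad(x\in\Sigma_i).
\]
So sending $x$ to the function $\lambda\mapsto h(\lambda^{-1}x)$ defines an equivariant map $\Sigma_i\to c_0(\Lambda_i)\setminus\{0\}$. By Lemma~\ref{lemma_max}, $\Lambda_i$ has a fundamental domain $X_i$ in $\Sigma_i$. Now $q^{-1}(X_1\times\cdots\times X_n)$ is a fundamental domain for $\Lambda$ in $\Sigma$, whence $\prod_i m_i(X_i)=m(\Lambda\bsl\Sigma)<\infty$. Every term of this product is positive, and therefore finite. Thus $\Sigma_i$ is a coupling of $\Gamma_i$ with~$\Lambda_i$.
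\end{proof}

\section{Superrigidity}\label{sec_super}

\subsection{Preliminaries}
We need one property of mild mixing. It is a case of the criterion of Schmidt--Walters~\cite{SW}, and has a short direct proof.

\begin{lemma}\label{lemma_mild}
Let $\Sigma$ be a coupling of $\Gamma$ with $\Lambda$, and let $\Lambda$ act on a probability space $(Z,\zeta)$ by a mildly mixing action. Let $\Lambda$ act diagonally on $\Sigma\times Z$, and $\Gamma$ on the first coordinate. If $\Delta<\Gamma$ is infinite and $\Delta\times\Lambda$ is ergodic on $\Sigma$, then $\Delta\times\Lambda$ is ergodic on $\Sigma\times Z$.
\end{lemma}

\begin{proof}
Let $T\subseteq\Sigma\times Z$ be invariant. Its sections $T_s\subseteq Z$ satisfy $T_{\delta\lambda s}=\lambda T_s$. Given $A\subseteq Z$ with $0<\zeta(A)<1$, choose $\varepsilon>0$ such that
\[
J=\{\lambda\in\Lambda:\zeta(\lambda A\triangle A)<2\varepsilon\}
\]
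is finite. The set $U=\{s:\zeta(T_s\triangle A)<\varepsilon\}$ is $\Delta$-invariant. If $s$ and $\lambda s$ both lie in $U$, then $\lambda\in J$ by the triangle inequality. So $U$ meets each $\Lambda$-orbit in at most $|J|$ points, and $m(U)\leq|J|\,m(\Lambda\bsl\Sigma)<\infty$. By~\eqref{eq_finite}, $U$ is null.

The measure algebra of $Z$ is separable, so countably many of these balls, with centre $A$ and radius $\varepsilon$, cover all its nontrivial elements. Hence almost every $T_s$ is null or conull. Thus $T$ is the preimage of a $\Delta\times\Lambda$-invariant subset of $\Sigma$, and is null or conull.
\end{proof}

Note that $\Sigma\times Z$ is again a coupling, so the lemma can be iterated.

\subsection{Proof of Theorem~\ref{thm_super_ME}}
Put $Z=\Gamma\bsl\Sigma$, with normalised measure, and let $\Omega=\Lambda\bsl(\Sigma\times\Sigma)$ be the quotient by the diagonal action. Two copies of $\Gamma$ act on $\Omega$, one on each coordinate. Since $\Omega\cong\Sigma\times D\cong D\times\Sigma$ for a $\Lambda$-fundamental domain $D$, each copy has a fundamental domain of finite measure. So $\Omega$ is a coupling of $\Gamma$ with itself.

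The quotient of $\Omega$ by the first copy is $\Lambda\bsl(Z\times\Sigma)$. The second copy acts irreducibly on it, by Lemma~\ref{lemma_mild} with $\Delta=\Gamma'_i$. Corollary~\ref{cor_untwist} therefore gives a measurable map $\Theta:\Sigma\times\Sigma\to\Gamma$ and a homomorphism $\sigma:\Gamma\to\Gamma$ with
\begin{equation}\label{eq_Theta}
\Theta(\gamma\lambda x,\gamma'\lambda y)=\gamma\,\Theta(x,y)\,\sigma(\gamma')^{-1}\qquad(\gamma,\gamma'\in\Gamma,\ \lambda\in\Lambda).
\end{equation}

We claim that the variables in $\Theta$ separate. Consider
\[
T=\big\{(x,x',y,y')\in\Sigma^4:\ \Theta(x,y')^{-1}\Theta(x,y)=\Theta(x',y')^{-1}\Theta(x',y)\big\}.
\]
For fixed $y,y'$, the function $x\mapsto\Theta(x,y')^{-1}\Theta(x,y)$ has countable range, hence a nonnull level set. By Fubini's theorem, $T$ is nonnull. By~\eqref{eq_Theta}, $T$ is invariant under the diagonal $\Lambda$-action and under $\Gamma$ acting on any one of the four coordinates. It thus comes from a $\Gamma\times\Lambda$-invariant subset of $\Sigma\times Z^3$. Three applications of Lemma~\ref{lemma_mild} with $\Delta=\Gamma$ show that this space is ergodic, so $T$ is conull.

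Fix a pair $(x',y')$ over which the section of $T$ is conull, and set
\[
\Phi(x)=\Theta(x,y'),\qquad\Psi(y)=\Theta(x',y')^{-1}\Theta(x',y).
\]
Then $\Theta(x,y)=\Phi(x)\Psi(y)$ almost everywhere, as claimed. Substituting this in~\eqref{eq_Theta} with $\gamma'=e$, we obtain
\[
\Phi(\gamma\lambda x)^{-1}\,\gamma\,\Phi(x)=\Psi(\lambda y)\,\Psi(y)^{-1}
\]
for almost every $(x,y)$. The left side does not involve $y$, and the right side involves neither $x$ nor $\gamma$. So both sides equal an element $\rho(\lambda)\in\Gamma$ that depends on $\lambda$ alone. That is,
\[
\Phi(\gamma\lambda x)=\gamma\,\Phi(x)\,\rho(\lambda)^{-1},
\]
and $(\Phi,\rho)$ is an untwisting of $\Sigma$.\qed

\end{document}
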